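# Maximum likelihood in extreme-value regression: global consistency, limit laws and valid inference for every shape above −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood in fixed-design generalized extreme value (GEV) regression, with covariates in the location, the scale and the shape. The global maximizer is strongly consistent on a non-compact parameter space on which the shape may grow linearly with the sample size. We find its optimal rate and all its limit laws for every shape function above −1, including functions that cross the non-regular threshold −1/2. The parametric bootstrap gives asymptotically exact confidence intervals throughout this range. In the regular range we also treat block maxima that are only approximately GEV. Finally, we find a phase transition at shape $e^{-\gamma}\approx0.5615$, which corrects a global optimality theorem for i.i.d. samples.

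## 1. Introduction

GEV regression is a standard model for non-stationary extremes. Classical likelihood theory does not cover it: the support depends on the parameter, the likelihood is unbounded, and the Fisher information is infinite for shapes $\xi\le-1/2$.

**Previous results with covariates.**

- Bücher, Segers and Staud [3] proved consistency on a compact parameter set.
- Reverbel and Segers [11] proved consistency without compactness, and asymptotic normality, for a Fréchet scale model. That model has fixed support and constant shape.
- Smith [13] treated non-regular linear regression with a linear programming estimator in place of maximum likelihood.

**Previous results without covariates.**

- Bücher and Segers [2] proved asymptotic normality on compact sets for $\xi>-1/2$. Versions for block maxima are due to Dombry and Ferreira [6] and, for time series, to Carl, Padoan and Rizzelli [4].
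- Woodroofe [16] found the non-regular limits for a translation parameter. Smith [12] added nuisance parameters, for a local maximizer.
- Zhang and Shaby [17] stated that the local maximizer is eventually the global one on $\{-1/2<\xi<n-1\}$.

**New results.** Theorem 1 removes compactness for the full regression model. Theorem 2 shows that its linear bound on the shape has the right order, and that the statement in [17] fails when the true shape exceeds $e^{-\gamma}$. Theorem 3, the main result, gives the optimal rate and the limit laws in all regimes at once. To my knowledge, no limit law had been proved for this estimator in the full regression model, even in the regular case. Theorem 5 gives confidence intervals that need no knowledge of the regime. Theorem 6 extends [6] to regression and to the global maximizer.

The main tool is a one-sided Taylor inequality that remains valid up to the moving boundary of the support. It bounds the log-likelihood by a concave function on a fixed neighbourhood of the truth.

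## 2. Setting and results

For $\theta=(\mu,\sigma,\xi)$ put $z=(y-\mu)/\sigma$, $w=1+\xi z$ and $u=w^{-1/\xi}$. Formulas at $\xi=0$ are read by continuity. On $\{w>0\}$ the GEV distribution function is $G=e^{-u}$ and the log-density is
$$\ell_\theta(y)=-\log\sigma+(1+\xi)\log u-u .$$
For $w\le0$ put $\ell=-\infty$, except that $\ell=-\log\sigma$ when $\xi=-1$ and $w=0$. We exclude $\xi<-1$, where the density is unbounded, by putting $\ell=-\infty$ there. Then $\ell$ is jointly upper semicontinuous.

The covariate $x=(x^1,x^2,x^3)$ and the parameter $\eta=(\eta^1,\eta^2,\eta^3)$ lie in $\mathbb R^d$, and $\theta(x,\eta)$ is given by
$$\mu=x^{1\top}\eta^1,\qquad \log\sigma=x^{2\top}\eta^2,\qquad \xi=x^{3\top}\eta^3 .$$
A subscript $0$ denotes the true value. We assume the following throughout.

**(A1)** The design points $x_i=x_{n,i}$ lie in a compact set $\mathbb X$, and $n^{-1}\sum_i\delta_{x_i}\Rightarrow P_X$. The three matrices $\int x^kx^{k\top}dP_X$ are nonsingular.

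**(A2)** We have $\xi_0(x)>-1$ on $\mathbb X$. For each $n$, the responses $Y_i\sim\mathrm{GEV}(\theta(x_i,\eta_0))$ are independent.

Thus $Y_i=y(x_i,U_i)$, where the $U_i$ are independent standard exponential and
$$y(x,u)=\mu_0(x)+\sigma_0(x)\,\frac{u^{-\xi_0(x)}-1}{\xi_0(x)} .$$
Let $L_n(\eta)=\sum_i\ell_{\theta(x_i,\eta)}(Y_i)$. Let $\hat\eta_n$ be any measurable maximizer of $L_n$ over
$$H_n=\{\eta:\ \max_i\xi(x_i,\eta)\le b_n\},\qquad b_n\ge1,\quad \liminf b_n>\max_{\mathbb X}\xi_0 .$$

### Global consistency

**Theorem 1.** There is $c_0>0$, depending only on $\mathbb X$ and $P_X$, with the following property. If $b_n\le c_0n$ for large $n$, then almost surely the maximum is attained for large $n$, and $\hat\eta_n\to\eta_0$.

From now on $b_n\le c_0n$ unless stated otherwise. Let $\gamma$ be Euler's constant.

**Theorem 2.** Consider the i.i.d. three-parameter model.

(a) The conclusion of Theorem 1 holds for $b_n=(1-\varepsilon)n$, for every $\varepsilon\in(0,1)$. It holds for $b_n=n-1$ if $\xi_0<e^{-\gamma}$.

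(b) If $\xi_0>e^{-\gamma}$, then almost surely
$$\frac1n\Big\{\sup_{\xi<n-1}L_n-L_n(\hat\eta_n)\Big\}\to\gamma+\log\xi_0>0 .$$

Part (b) contradicts the global optimality assertion of [17] (Theorem 1.1 of the arXiv version).

### Limit laws

Fix $\lambda_0\in(0,1/2)$ and let $\mathbb X_e=\{x:\xi_0(x)\le-\lambda_0\}$. If $\min\xi_0>-1/2$, choose $\lambda_0$ so that $\mathbb X_e$ is empty. On $\mathbb X_e$ the distribution has upper endpoint $\omega=\mu-\sigma/\xi$, and we put
$$\alpha(x)=-\frac1{\xi_0(x)},\qquad g(x)=\frac{\nabla_\eta\omega(x,\eta_0)}{\alpha(x)\sigma_0(x)} .$$
Elsewhere put $\alpha=2$ and $g=0$. Note that $\inf\alpha>1$. Define
$$c=\alpha-1,\qquad v(x,u)=g(x)\,u^{-1/\alpha(x)}1\{u\le1\}.$$
Let $s(x,u)$ be the score at $\eta_0$ of the observation $y(x,u)$. A subscript $i$ means evaluation at $(x_i,U_i)$.

Put $\psi(t)=t^2/(1+|t|)$ and $\phi(t)=\log(1+t)-t$, with $\phi=-\infty$ on $(-\infty,-1]$. The role of the Fisher information is played by the convex function
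$$\rho_n(h)=n|h|^2+\sum_iE\,\psi(v_i^\top h).$$
Call matrices $A_n$ a *normalization* if $C^{-1}\le\rho_n(A_nt)\le C$ for all unit vectors $t$ and large $n$. Normalizations exist by John's ellipsoid theorem applied to $\{\rho_n\le1\}$, because $R\rho_n(h)\le\rho_n(Rh)\le R^2\rho_n(h)$ for $R\ge1$. Every normalization satisfies $\|A_n\|=O(n^{-1/2})$.

Put $a_i=A_n^\top v_i$, $\pi_{n,i}=|A_n^\top g_i|^{\alpha_i}$ and $\mathbf e_i=A_n^\top g_i/|A_n^\top g_i|$. For $\varepsilon\in\{1,\frac12,\frac13,\dots\}$ define
$$\pi_n=\sum_{i:\,g_i\ne0}\pi_{n,i}\,\delta_{(\mathbf e_i,\alpha_i)},\qquad \Sigma_n(\varepsilon)=\sum_iE\big[A_n^\top s_is_i^\top A_n;\ |a_i|\le\varepsilon\big].$$
Consider the condition
$$\pi_n\Rightarrow\pi\quad\text{and}\quad\Sigma=\lim_{\varepsilon\to0}\lim_n\Sigma_n(\varepsilon)\ \text{ exists.}\tag{C}$$

Under (C), let $\nu$ be the image of $\pi(d\mathbf e,d\alpha)\,du$, $u>0$, under $(\mathbf e,\alpha,u)\mapsto(\mathbf e\,u^{-1/\alpha},\alpha)$. Let $N$ be a Poisson process of points $(a,\alpha)$ with intensity $\nu$, and let $Z\sim\mathcal N(0,\Sigma)$ be independent of $N$. Define
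$$W=Z+\int c\,a\,d(N-\nu),\qquad \Lambda(t)=t^\top W-\tfrac12t^\top\Sigma t+\int c\,\phi(a^\top t)\,dN .$$

**Theorem 3.** Let $A_n$ be any normalization.

(a) $A_n^{-1}(\hat\eta_n-\eta_0)=O_P(1)$.

(b) Every subsequence has a further subsequence along which (C) holds.

(c) Under (C), $\Lambda$ has almost surely a unique maximizer $\hat t$, and $\hat t$ has a Lebesgue density. Moreover,
$$\big(A_n^{-1}(\hat\eta_n-\eta_0),\ L_n(\hat\eta_n)-L_n(\eta_0)\big)\Rightarrow\big(\hat t,\Lambda(\hat t)\big).$$

(d) The rate is optimal in every direction. For bounded $t_n$, the total variation distance between the laws of the data under $\eta_0$ and $\eta_0+A_nt_n$ has limit superior less than $1$.

**Corollary 4.**

(i) If $\min\xi_0>-1/2$, the maximizer is unique with probability tending to one, and
$$\sqrt n(\hat\eta_n-\eta_0)\Rightarrow\mathcal N(0,\mathcal I^{-1}),\qquad \mathcal I=\int E[ss^\top]\,dP_X .$$

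(ii) If $\min\xi_0\ge-1/2$, Wilks' theorem holds, even when the information is infinite. That is, twice the log-likelihood ratio for a true affine hypothesis of codimension $k$ converges in law to $\chi^2_k$.

(iii) Suppose that $\xi_0\equiv-1/\alpha$ with $1<\alpha\le2$, and that $\mathbb X=\operatorname{supp}P_X$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}g(\mathbb X)$. Let $\delta_n=n^{-1/\alpha}$ if $\alpha<2$, and $\delta_n=(n\log n)^{-1/2}$ if $\alpha=2$. Then $\sqrt n\,\Pi^\perp(\hat\eta_n-\eta_0)$ and $\delta_n^{-1}\Pi(\hat\eta_n-\eta_0)$ converge jointly to independent limits. With inverses taken on the respective subspaces:

- The first limit is $\mathcal N(0,\mathcal I_\perp^{-1})$, where $\mathcal I_\perp=\int E[\Pi^\perp ss^\top\Pi^\perp]\,dP_X$.
- If $\alpha=2$, the second is $\mathcal N\big(0,(\int gg^\top dP_X)^{-1}\big)$.
- If $\alpha<2$, the second maximizes $t^\top\!\int a\,d(N-\nu)+\int\phi(a^\top t)\,dN$ over the range of $\Pi$. Here $N$ has points $g(X_j)\Gamma_j^{-1/\alpha}$, where the $X_j$ are i.i.d. $P_X$ and the $\Gamma_j$ are the arrival times of an independent unit Poisson process.

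Varying shapes produce further rates; Section 6 gives an example.

### Inference without knowing the regime

Let $\hat\eta_n^*$ be the estimator computed from responses simulated from the fitted model at the same design points. Let $P^*$ denote probability given the data.

**Theorem 5.** Let $f$ be real-valued and $C^2$ near $\eta_0$, with $\nabla f(\eta_0)\ne0$. Then
$$\sup_z\Big|P^*\{f(\hat\eta_n^*)-f(\hat\eta_n)\le z\}-P\{f(\hat\eta_n)-f(\eta_0)\le z\}\Big|\to0$$
in probability. Basic bootstrap intervals for $f(\eta_0)$ have asymptotically exact coverage.

This covers regression coefficients, return levels and finite endpoints.

### Approximate GEV responses

**Theorem 6.** Let $\min\xi_0>-1/2$ and let $b_n=b$ be fixed. Suppose that we observe $Q_{n,i}(U_i)$ in place of $Y_i$. Assume that, uniformly in $i$ and $0<u\le2\log n$,
$$\sqrt n\,u^{\xi_0(x_i)}\,\frac{Q_{n,i}(u)-y(x_i,u)}{\sigma_0(x_i)}=B(x_i,u)+o(1)\,(u^{-\lambda'}+u^{q'}).\tag{1}$$
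Here $0<\lambda'<1/2$, $q'>0$, and $B$ is continuous and $O(u^{-\lambda'}+u^{q'})$. Then
$$\sqrt n(\hat\eta_n-\eta_0)\Rightarrow\mathcal N(\mathcal I^{-1}\mathfrak b,\ \mathcal I^{-1}),\qquad \mathfrak b=-\iint u\,\partial_us(x,u)\,B(x,u)\,e^{-u}\,du\,dP_X .$$

Section 7 derives (1) from the usual second-order domain-of-attraction condition. We do not treat approximate GEV responses in the non-regular range.

## 3. Proofs of Theorems 1 and 2

Put $\bar\xi=\max(1,\xi)$. Define a centre $m=\mu$ if $\xi\le1$, and $m=\mu-\sigma/\xi$ if $\xi>1$. Let $r=|y-m|$.

**Lemma 7.** For $\xi\ge-1$,
$$\ell\le-\log\sigma+2\bar\xi\log(2\bar\xi),\qquad \ell\le-\log r,\tag{2}$$
$$\ell\le1-\log\bar\xi-|\log\sigma|/\bar\xi+2\log^+(1/r).\tag{3}$$

*Proof.* The first bound follows by maximizing over $u$. The other two follow from
$$\ell\le-\log(\bar\xi r)-\bar\xi^{-1}\,|\log(\bar\xi r/\sigma)|,$$
which we now prove.

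If $\xi>1$, the density equals $ue^{-u}/(\xi r)$ with $u=(\xi r/\sigma)^{-1/\xi}$, and $ue^{-u}\le\min(u,1/u)$.

If $|\xi|\le1$, the claim is $u^{1+\xi}e^{-u}\le\min(1,z^{-2})$. The bound by $1$ holds since $\max(1,u^2)e^{-u}\le1$. For the other bound,
$$z^2u^{1+\xi}=u\,\big\{2\xi^{-1}\sinh(\tfrac12\xi\log u)\big\}^2\le(1-u)^2\le e^u.\qquad\square$$

Write $m_\eta(x)$ for the centre of $\theta(x,\eta)$, and put $r_i(\eta)=|Y_i-m_\eta(x_i)|$.

**Lemma 8.** Let the $Y_i$ be independent with densities bounded by $C_0$. There is $k_0$, depending only on $d$, such that the following holds almost surely for large $n$. For all $\eta$ and all $t\in(0,1]$:

- the set $I_\eta=\{i:r_i(\eta)\le n^{-2}\}$ has at most $k_0$ elements;
- $\#\{i:r_i(\eta)\le t\}\le2C_0nt+2n^{2/3}$.

Consequently, for $\varepsilon\le1$,
$$\sum_{i\notin I_\eta}\log^+\{\varepsilon/r_i(\eta)\}\le2C_0n\varepsilon+4n^{2/3}\log n.\tag{4}$$

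*Proof.* The sets $\{(x,y):y\le m_\eta(x)\}$ form a definable family in the real exponential field. This structure is o-minimal [15], and definable families in o-minimal structures have finite VC dimension [8]. Call this dimension $d_0$.

Let $F_i$ be the distribution function of $Y_i$, and put $j_i=\lfloor n^2F_i(m_\eta(x_i))\rfloor$. The vector $(j_i)$ is determined by comparing $m_\eta$ with $n^3$ fixed quantiles. By Sauer's lemma it takes at most $(n^3+1)^{d_0}$ values.

The event $r_i(\eta)\le t$ implies $|F_i(Y_i)-j_i/n^2|\le C_0t+n^{-2}$. For a fixed vector $(j_i)$, the latter events are independent, each with probability at most $2C_0t+2n^{-2}$.

For $t=n^{-2}$, the probability that at least $k_0=3d_0+2$ of them occur is at most $(C/n)^{k_0}$. For $t\in\{1/n,\dots,1\}$, Hoeffding's inequality bounds the probability that their number exceeds its mean by $n^{2/3}$ by $\exp(-2n^{1/3})$. A union bound and Borel–Cantelli give both assertions. Integrating the second against $dt/t$ over $(n^{-2},\varepsilon)$ gives (4). $\square$

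By (A1) there is $\kappa\in(0,1)$ such that, for large $n$, each block $k$ and each vector $\beta$, at least $\kappa n$ indices satisfy
$$|x_i^{k\top}\beta|\ge\kappa\max\big(|\beta|,\ \max_j|x_j^{k\top}\beta|\big).\tag{5}$$
Let $P_0$ be the law of $(X,y(X,U))$ for independent $X\sim P_X$ and standard exponential $U$. Put $\ell^*=\int\ell_{\theta(x,\eta_0)}(y)\,dP_0$. The next lemma is deterministic.

**Lemma 9.** Suppose that $n^{-1}\sum_i\delta_{(x_i,Y_i)}\Rightarrow P_0$. Suppose also that, for large $n$ and every $\eta$, there is an index set $I$ with
$$|I|\,b_n\le\kappa^2n/8,\qquad\sum_{i\notin I}\log^+\{1/r_i(\eta)\}\le Cn .$$
Then, for each $M$, the sets $\{\eta\in H_n:L_n\ge-Mn\}$ eventually lie in one compact set. Furthermore, for every neighbourhood $O$ of $\eta_0$,
$$\limsup_n\sup_{H_n}L_n/n\le\ell^*,\qquad\limsup_n\sup_{H_n\setminus O}L_n/n<\ell^* .$$

*Proof.* Let $\eta\in H_n$ have $L_n(\eta)>-\infty$. Put $\bar b=\max_i\bar\xi_i\le b_n$ and $\bar s=\max_i|\log\sigma_i|$, both evaluated at $\eta$. Apply (2) on $I$, and apply (3) and (5) off $I$. Since $|I|\le\kappa n/2$ and $|I|/n\le\kappa^2/(8\bar b)$,
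$$\frac{L_n}n\le C-\frac\kappa2\log\bar b-\frac{\kappa^2\bar s}{2\bar b}+\frac{|I|}n\big(\bar s+2\bar b\log2\bar b\big)\le C'-\frac\kappa4\log\bar b-\frac{\kappa^2\bar s}{4\bar b}.$$
So $L_n\ge-Mn$ bounds first $\bar b$, then $\bar s$, and hence $\eta^2$ and $\eta^3$.

All terms of $L_n$ are now bounded above. By tightness and (5), at least $\kappa n/2$ indices have $r_i\ge\kappa|\eta^1|-C$. The second inequality in (2) therefore bounds $\eta^1$.

The rest is Wald's argument. If $\eta_n\to\eta$ along a subsequence, the portmanteau theorem for upper semicontinuous functions bounded above gives
$$\limsup L_n(\eta_n)/n\le\int\ell_{\theta(x,\eta)}(y)\,dP_0 .$$
By the Kullback–Leibler inequality and (A1), the right side is less than $\ell^*$ unless $\eta=\eta_0$. $\square$

**Proof of Theorem 1.** Fourth-moment bounds and Borel–Cantelli give, almost surely, the weak convergence required in Lemma 9 and $L_n(\eta_0)/n\to\ell^*$. Lemma 8 gives the other hypothesis, with $c_0=\kappa^2/(8k_0)$. The maximum is attained by upper semicontinuity, and Lemma 9 gives consistency. It also gives $L_n(\hat\eta_n)/n\to\ell^*$. $\square$

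**Proof of Theorem 2.** Put
$$D_n=\frac1{n-1}\sum_{i\ge2}\log(Y_{(i)}-Y_{(1)}).$$
Fix $1<\xi\le n-1$ and a lower endpoint $m<Y_{(1)}$, and let $r_i=Y_{(i)}-m$. Maximizing over $\sigma$ gives
$$\frac{L_n}n=-1-\log\xi-\frac{1+1/\xi}n\sum_i\log r_i-\log\Big(\frac1n\sum_ir_i^{-1/\xi}\Big).$$

Let $\bar r\ge e^{D_n}$ be the geometric mean of $r_2,\dots,r_n$. Write $r_1=\bar r\,q^{-\xi}$ and $t=(1+\xi)/n$. Two applications of the AM–GM inequality give
$$\bar r^{1/\xi}\sum_ir_i^{-1/\xi}\ge n-1+q\ge\Big(\frac{n-1}{1-t}\Big)^{1-t}\Big(\frac qt\Big)^t .$$
Hence
$$\frac{L_n}n\le-1-D_n+\log(1+1/\xi)-(1-t)\log\frac{(n-1)t}{1-t}.\tag{6}$$
The subtracted last term is nonnegative. It tends to infinity uniformly for $t$ in compact subsets of $(0,1)$, and it vanishes at $t=1$. For $\xi=n-1$, equality in (6) is approached as $m\uparrow Y_{(1)}$. By continuity, the same value is approached with $\xi<n-1$.

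We next find the limit of $D_n$. Almost surely all spacings eventually exceed $n^{-4}$, by a union bound over pairs. Apply (4) with the constant centre $Y_{(1)}$. For every $y$ above the true lower endpoint, this gives
$$\liminf D_n\ge E\log\max(\varepsilon,Y-y)-2C_0\varepsilon .$$
If $\xi_0\le0$, let $y\to-\infty$ to obtain $D_n\to\infty$.

If $\xi_0>0$, let $y$ decrease to the endpoint $m_0=\mu_0-\sigma_0/\xi_0$, and let $\varepsilon\downarrow0$. Since $Y_{(1)}>m_0$ gives the matching upper bound,
$$D_n\to E\log(Y-m_0)=\log(\sigma_0/\xi_0)+\gamma\xi_0 .$$

Now $\ell^*=-\log\sigma_0-(1+\xi_0)\gamma-1$. Thus $-1-D_n-\ell^*$ tends to $\gamma+\log\xi_0$ if $\xi_0>0$, and to $-\infty$ otherwise. Both parts follow by using (6) on $\{\xi>c_0n\}$ and Theorem 1 on its complement. $\square$

## 4. An expansion valid up to the boundary

Fix $(x,u)$ and $y=y(x,u)$. A subscript $h$ means evaluation at $\eta_0+h$, and dots denote derivatives in $h$. Let $\ell(h)$ be the log-density of $y$.

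Call $(x,u)$ an *edge point* if $x\in\mathbb X_e$ and $u\le1$. At edge points put
$$V_h=\frac{\omega_h-\omega_0}{\omega_0-y},\qquad \alpha_h=-1/\xi_h,\qquad c_h=\alpha_h-1 .$$
Elsewhere put $V_h=0$ and $c_h=c$. Define
$$\mathcal R(h)=\ell(h)-\ell(0)-s^\top h-c_h\phi(V_h),\qquad J=-\ddot\ell(0)-c\,vv^\top .$$

**Lemma 10.** There are $\delta>0$ and an envelope $\mathcal E(u)=C(u^{-\lambda}+u^q)$, with $0<\lambda<1$ and $q>0$, such that the following hold for all $x$, all $u$ and $|h|\le\delta$.

(a) $|V_h-v^\top h|\le\mathcal E|h|^2$ and $|s-cv|^2+\|J\|\le\mathcal E$.

(b) If $\ell(h)>-\infty$, then $V_h>-1$ and $\mathcal R(h)\le\mathcal E|h|^2$.

(c) If $\mathcal E|h|^2\le1$ and $V_h>-1$, then $\ell(h)>-\infty$ and $|\mathcal R(h)|\le\mathcal E|h|^2$. Off the edge we then also have $\|\ddot\ell(h)\|+|u\,\partial_us|^2\le\mathcal E$.

(d) $\mathcal R(h)=-\frac12h^\top Jh+o(|h|^2)$, uniformly in $x$ and in $u$ from compact subsets of $(0,\infty)$.

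(e) $E\,s(x,U)=0$, and
$$E\big[-\ddot\ell(0)-ss^\top;\ U>u\big]=ue^{-u}\big\{\alpha c\,v(x,u)v(x,u)^\top+O(\mathcal E(u))\big\}.$$

(f) The matrix $\int E[ss^\top;\,1<U<2]\,dP_X$ is positive definite.

*Proof.* **Derivative bounds.** Let $T=\int_0^z(1+\xi t)^{-1}dt$, so that
$$\ell=-\log\sigma-(1+\xi)T-e^{-T},\qquad T_0=-\log u .$$
The partial derivatives satisfy $T_z=1/w$, $T_{zz}=-\xi/w^2$ and $T_{z\xi}=-z/w^2$. Because $t/(1+\xi t)$ is monotone, differentiation under the integral gives
$$|T_\xi|\le|z/w|\,|T|,\qquad|T_{\xi\xi}|\le2|z/w|^2\,|T| .$$

Put $\zeta=(1+|z_0|)/w_0$. Then $C^{-1}\le\zeta\le\max(1,u^{\xi_0})(1+|\log u|)$. The function $z_h$ and its first two derivatives are $O(1+|z_0|)$. So for $|h|\le1/(C\zeta)$ we have $w_h\ge w_0/2$ and
$$|\dot T|\le C\zeta(1+|T|),\qquad\|\ddot T\|\le C\zeta^2(1+|T|).$$
Gronwall's inequality gives $1+|T_h|\le C(1+|T_0|)$ on this ball.

Let $K=C\max(1,u^{\xi_0})(1+|\log u|)^2$ with $C$ large. For $|h|\le1/K$ we obtain $|\dot T|\le K$, $\|\ddot T\|\le K^2$ and $e^{-T}\le eu$. Therefore
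$$|\dot\ell(h)|\le C(1+u)K,\qquad\|\ddot\ell(h)\|\le C(1+u)K^2 .$$
Since $u\,\partial_u=-w\,\partial_z$ at $h=0$, the same formulas give $|u\,\partial_us|\le C(1+u)K$.

**Off the edge.** Since $2\lambda_0<1$, the function $(1+u+|\log u|)^2K^2$ has an envelope of the stated form. Taylor's theorem gives (a) and (c), and gives (b) for $|h|\le1/K$. For $1/K<|h|\le\delta$ we use only that $\ell(h)\le C$:
$$\mathcal R(h)\le C+|\ell(0)|+|s||h|\le C(1+u+|\log u|)K^2|h|^2 .$$

**On the edge.** Here $w_0=u^{1/\alpha}\le1$, and $w_h=k_hw_0(1+V_h)$ with $k_h=\alpha\sigma_0/(\alpha_h\sigma_h)$. So $\ell(h)$ is finite exactly when $V_h>-1$. In that case
$$\ell(h)-c_h\phi(V_h)=-\log\sigma_h+c_h\log(k_hw_0)+c_hV_h-w_h^{\alpha_h},\tag{7}$$
and $\mathcal R$ is the first-order Taylor remainder of the right side.

The second derivatives of $V_h$, and of the first three terms on the right, are $O(1/w_0)$. So are those of the last term when $|h|\le w_0/C$. For larger $|h|$, note that $(w_h)_+^{\alpha_h}$ is uniformly Lipschitz in $h$, so its remainder is $O(|h|)=O(|h|^2/w_0)$. Thus
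$$|\mathcal R(h)|\le Cu^{-1/\alpha}|h|^2 .$$
Also $\dot V_0=v$, and differentiating (7) gives
$$s=cv+O(1+|\log u|).\tag{8}$$
Since $\inf\alpha>1$, this proves (a)–(c). Part (d) follows from smoothness inside the support.

**Part (e).** For $G=\exp(-e^{-T})$ we have, at $h=0$,
$$\dot G=ue^{-u}\,\dot T,\qquad\ddot G=ue^{-u}\{\ddot T-(1-u)\dot T\dot T^\top\}.$$
Both vanish as $u\to\infty$. Differentiate the integral of the density over compact intervals inside the support and pass to the limit. This gives
$$E[s;\,U>u]=\dot G,\qquad E[\ddot\ell+ss^\top;\,U>u]=\ddot G .$$
Since $uK\to0$ as $u\to0$, we get $Es=0$.

Off the edge, the second claim follows from the bounds on $\dot T$ and $\ddot T$. On the edge, $T=-\alpha_h\log w_h$ gives
$$\dot T=-\alpha v+O(1+|\log u|),\qquad\ddot T=\alpha\,vv^\top+O(1/w_0).$$
The claim follows because $(1+|\log u|)^2/w_0$ and $u|v|^2$ both have envelopes of the stated form.

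**Part (f).** Suppose that $h^\top s(x,u)=0$ for $1<u<2$. By analyticity this holds for all $u$, so $h^\top\dot G\equiv0$. Hence the derivative in direction $h$ of the quantile $\mu+\sigma q_\xi(u)$ vanishes for all $u$, where $q_\xi(u)=(u^{-\xi}-1)/\xi$.

The functions $1$, $q_\xi$ and $\partial_\xi q_\xi$ vanish at $u=1$ to the exact orders $0$, $1$ and $2$. So the derivative of $\theta(x,\cdot)$ in direction $h$ is zero. If this holds $P_X$-almost everywhere, then $h=0$ by (A1). $\square$

Write
$$\Delta_n(h)=L_n(\eta_0+h)-L_n(\eta_0),\qquad S_n=\sum_is_i,\qquad\hat\rho_n(h)=n|h|^2+\sum_i\psi(v_i^\top h).$$

**Proposition 11.** Let $Y_i=y(x_i,U_i)$, where the $U_i$ are any positive random variables such that

- $n^{-1}\sum_i\delta_{(x_i,U_i)}\Rightarrow P_X\otimes\mathrm{Exp}(1)$ in probability;
- $n^{-1}\sum_i\mathcal E(U_i)^{1+\varepsilon_0}=O_P(1)$ for some $\varepsilon_0>0$.

Then there are $\kappa_1,\delta_1>0$ such that, with probability tending to one,
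$$\Delta_n(h)\le S_n^\top h-\kappa_1\hat\rho_n(h)\qquad\text{for all }|h|\le\delta_1.\tag{9}$$
Moreover, uniformly on $|h|\le M/\sqrt n$,
$$\Delta_n(h)=S_n^\top h+\sum_ic_{i,h}\phi(V_{i,h})-\tfrac12\sum_ih^\top J_ih+o_P(1).\tag{10}$$
With probability tending to one, the two sides of (10) equal $-\infty$ at the same points.

*Proof.* Call $\{\varepsilon<u<1/\varepsilon\}$ the bulk. The term $\alpha c\,vv^\top$ in Lemma 10(e) is positive semidefinite. So by (e) and (f), there is $\kappa_2>0$ such that
$$\int E[-\ddot\ell(0);\ \text{bulk}]\,dP_X\succeq\kappa_2\,\mathrm{Id}$$
for all small $\varepsilon$. By Taylor's theorem and weak convergence, the bulk contributes at most $-\kappa_2n|h|^2/3$ to $\Delta_n(h)-S_n^\top h$. This holds for all $|h|\le\delta_1(\varepsilon)$, with probability tending to one.

We have $\phi\le-\psi/2$, and $\psi$ is 1-Lipschitz. By (a) and (b), each remaining observation therefore contributes at most
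$$-C^{-1}\psi(v_i^\top h)+C\,\mathcal E(U_i)|h|^2,$$
with $C$ independent of $\varepsilon$. By uniform integrability, $n^{-1}\sum\mathcal E(U_i)$ over these observations converges in probability to $E[\mathcal E(U);\text{not bulk}]$. This is less than $\kappa_2/(6C)$ for small $\varepsilon$. On the bulk, $\psi(v_i^\top h)\le C_\varepsilon|h|^2$. These bounds give (9).

For (10), note that $\max_i\mathcal E(U_i)=o_P(n)$. Apply (d) on the bulk and (a)–(c) off it, and let $\varepsilon\to0$. $\square$

Independent standard exponential $U_i$ satisfy both hypotheses.

## 5. Proof of Theorem 3

Fix $p$ with $1<p<\min(2,\inf\alpha)$.

### Step 1. The rate

Let $k=|g_i^\top h|$. If $k\le1$, then
$$E\big[|v_i^\top h|^p;\ |v_i^\top h|>1\big]\le Ck^{\alpha_i}\le C'P(|v_i^\top h|>1)\le2C'E\psi(v_i^\top h).$$
If $k>1$, the left side is at most $Ck^2\le C'|h|^2$.

Split each $v_i^\top h$ according to whether its modulus exceeds $1$. Use variances for the small parts and for $s_i-c_iv_i$. For the large parts use the von Bahr–Esseen inequality [1], which says $E|\sum X_i|^p\le2\sum E|X_i|^p$ for independent centred $X_i$. We obtain
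$$E|S_n^\top h|+E|\hat\rho_n(h)-\rho_n(h)|\le C\{\rho_n(h)^{1/2}+\rho_n(h)^{1/p}\}.\tag{11}$$

Let $M_n\to\infty$. By John's theorem, choose matrices $\tilde A_n$ so that $\{t:\rho_n(\tilde A_nt)\le M_n\}$ lies between the balls of radii $1$ and $\sqrt d$. The convex functions $\rho_n(\tilde A_nt)/M_n$ are locally bounded, so they converge locally uniformly along subsequences.

By (11), $\tilde A_n^\top S_n/M_n\to0$ in probability, and $(\hat\rho_n-\rho_n)(\tilde A_nt)/M_n\to0$ in probability for each $t$. Pointwise convergence in probability of finite convex functions is locally uniform [10]. Hence, with probability tending to one, the right side of (9) is at most $-\kappa_1M_n/2$ on $\{\rho_n=M_n\}$. It is concave and vanishes at $0$, so the same bound holds on $\{\rho_n\ge M_n\}$. Therefore
$$\sup\{\Delta_n(h):\ |h|\le\delta_1,\ \rho_n(h)\ge M_n\}\to-\infty\quad\text{in probability.}\tag{12}$$

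Since $\hat\eta_n$ is consistent and $M_n$ is arbitrary, $\rho_n(\hat\eta_n-\eta_0)=O_P(1)$. This proves (a).

### Step 2. Subsequences

By the definition of a normalization,
$$\sum_iE\psi(|a_i|)\le C.\tag{13}$$
We have $\max_i\pi_{n,i}\to0$. For large $n$, the event $|a_i|>\varepsilon$ is the event $U_i<u_i$, where $u_i=\pi_{n,i}\,\varepsilon^{-\alpha_i}$.

So (13) bounds the total mass of the measures $\pi_n$, which live on a fixed compact set. With Lemma 10(a), it also bounds the matrices $\Sigma_n(\varepsilon)$, which are monotone in $\varepsilon$. A diagonal argument proves (b).

Assume (C) from now on. For continuous $\chi=O(1+|a|)$, the substitution $U_i=\pi_{n,i}u$ gives
$$\sum_iE[\chi(a_i,\alpha_i);\ |a_i|>\varepsilon]\to\int_{|a|>\varepsilon}\chi\,d\nu.\tag{14}$$
By (13), $\int\psi(|a|)\,d\nu<\infty$. So $W$ and $\Lambda$ are well defined. Since $\int_1^\infty u^{-2/\alpha}du=\infty$ for $\alpha\ge2$, we also get
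$$\pi\{\alpha\ge2\}=0.\tag{15}$$

Call an index *large* if $|a_i|>\varepsilon$, and *small* otherwise. There are $O_P(1)$ large indices.

### Step 3. The score and the extreme observations

Let $N_n=\sum_i\delta_{(a_i,\alpha_i)}$, viewed as a point process on $\{a\ne0\}$. We claim that
$$(A_n^\top S_n,N_n)\Rightarrow(W,N).\tag{16}$$

Let $X_i=t^\top A_n^\top s_i$. Let $\chi\ge0$ be bounded and continuous, and zero near $a=0$. Put
$$z_i=E\big[e^{\mathrm iX_i-\chi(a_i,\alpha_i)}-1-\mathrm iX_i\big].$$
By Lemma 10(a), $|X_i-c_ia_i^\top t|^2\le C\mathcal E(U_i)/n$. These differences therefore satisfy Lindeberg's condition.

For small $\varepsilon$, Taylor expansion shows that the events $\{|a_i|\le\varepsilon\}$ contribute
$$-\tfrac12t^\top\Sigma_n(\varepsilon)t+O(\varepsilon)+o(1)$$
to $\sum z_i$. On the events $\{|a_i|>\varepsilon\}$, Cauchy–Schwarz lets us replace $X_i$ by $c_ia_i^\top t$, and then (14) applies. Thus
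$$\sum_iz_i\to-\tfrac12t^\top\Sigma t+\int\big(e^{\mathrm ic\,a^\top t-\chi}-1-\mathrm ic\,a^\top t\big)\,d\nu .$$
The same bounds give $\sum|z_i|=O(1)$ and $\max|z_i|\to0$. Since $EX_i=0$,
$$E\,e^{\mathrm it^\top A_n^\top S_n-N_n(\chi)}=\prod_i(1+z_i)\to E\,e^{\mathrm it^\top W-N(\chi)} .$$
This proves (16).

### Step 4. The likelihood ratio process

Put $\Lambda_n(t)=\Delta_n(A_nt)$. Let $h=A_nt$ with $|t|\le M$, and let $\varepsilon\le1/(4M)$. Call an error *negligible* if its supremum over $t$ tends to zero in probability as first $n\to\infty$ and then $\varepsilon\to0$.

Let $d_i=|V_{i,h}-a_i^\top t|\le C\mathcal E(U_i)/n$. Then $\max d_i=o_P(1)$ and $\sum d_i=O_P(1)$. With probability tending to one, all small indices satisfy
$$\big|c_{i,h}\phi(V_{i,h})+\tfrac12c_i(a_i^\top t)^2\big|\le C(\varepsilon+|h|)|a_i|^2+C(\varepsilon+d_i)\,d_i .$$
The sum of these errors is negligible by (13). The terms $h^\top J_ih$ from large indices sum to $o_P(1)$. So the quadratic terms in (10) combine into $-\frac12t^\top Q_nt$, where
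$$Q_n=\sum_{\text{small}}\big(c_ia_ia_i^\top+A_n^\top J_iA_n\big)=-\sum_{\text{small}}A_n^\top\ddot\ell_i(0)A_n .$$

The difference $Q_n-EQ_n$ is negligible. Indeed, the first part of $Q_n$ has variance $O(\varepsilon^2)$ by (13), and the second obeys the weak law for uniformly integrable arrays.

Apply Lemma 10(e) at $u=u_i$, letting $u\downarrow0$ if $u_i=0$. This gives
$$EQ_n=\Sigma_n(\varepsilon)+O\Big(\varepsilon^2\sum_iu_i\Big)+o(1).$$
Here $\varepsilon^2\sum u_i\to\int\varepsilon^{2-\alpha}d\pi$, which tends to zero with $\varepsilon$ by (15). Up to a negligible error, therefore,
$$\Lambda_n(t)=t^\top A_n^\top S_n-\tfrac12t^\top\Sigma t+\sum_{\text{large}}c_{i,h}\phi(V_{i,h}).$$

The function $(c,V)\mapsto e^{c\phi(V)}$ is continuous on $(0,\infty)\times\mathbb R$, including at $V=-1$. After exponentiating, we may thus replace $(c_{i,h},V_{i,h})$ by $(c_i,a_i^\top t)$ and apply (16). In the limit process, $\int_{|a|\le\varepsilon}c\,\phi(a^\top t)\,dN\to0$ locally uniformly as $\varepsilon\to0$. We conclude that
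$$e^{\Lambda_n}\Rightarrow e^{\Lambda}\quad\text{in }C(\{|t|\le M\})\text{ for every }M.\tag{17}$$

### Step 5. The maximizer

Suppose that a unit vector $t$ satisfies $t^\top\Sigma t=0$ and $\pi\{\mathbf e^\top t\ne0\}=0$. Observations with $1<U_i<2$ are small, so Lemma 10(f) forces $n|A_nt|^2\to0$. Then
$$\sum_iE[(c_ia_i^\top t)^2;\ |a_i|\le\varepsilon]\le2t^\top\Sigma_n(\varepsilon)t+o(1).$$
Also $\sum_iE[\psi(a_i^\top t);\,|a_i|>\varepsilon]\to0$ by (14). Hence $\rho_n(A_nt)\to0$, a contradiction.

If $\pi\ne0$, the directions of the points of $N$ form an infinite i.i.d. sample from the normalized direction marginal of $\pi$. So in all cases, these directions and the range of $\Sigma$ almost surely span $\mathbb R^d$. It follows that $\Lambda$ is strictly concave on the open convex set where it is finite.

By (12) and (17), $P\{\sup_{|t|=M}\Lambda(t)>-1\}\to0$ as $M\to\infty$. Since $\Lambda(0)=0$, a unique maximizer $\hat t$ exists. Part (a), (17) and the argmax continuous mapping theorem give the convergence in (c).

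### Step 6. Absolute continuity

Let $k=d-\operatorname{rank}\Sigma$. Almost surely, some $k$ points of $N$ have directions spanning a complement of $\operatorname{range}\Sigma$. The multivariate Mecke formula [9] turns the expected sum over such $k$-tuples into a $\nu^k$-integral over $k$ points added to $N$. Under $\nu$, the radius has a density given $(\mathbf e,\alpha)$.

So fix a realization of $N$, and add points $(r_j\mathbf e_j,\alpha_j)$, $j\le k$, with fixed exponents and fixed complementary directions. It suffices to show that the set of $(Z,r)\in\operatorname{range}\Sigma\times(0,\infty)^k$ for which $\hat t$ lies in a given null set is itself null.

The process now has the form
$$\Lambda^\circ(t)+Z^\top t+\sum_jc_j\log(1+r_j\mathbf e_j^\top t),$$
where $\Lambda^\circ$ is fixed and is $C^2$ on its open domain. Its maximizer satisfies
$$Z+\sum_j\frac{c_j}{r_j^{-1}+\mathbf e_j^\top\hat t}\;\mathbf e_j=-\nabla\Lambda^\circ(\hat t).$$
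This equation expresses $(Z,r)$ as a $C^1$ function of $\hat t$ on an open set. A $C^1$ map between $d$-dimensional spaces sends null sets to null sets. This completes (c).

### Step 7. Optimality

Pass to a subsequence along which (C) holds and $t_n\to t$. One minus the total variation distance equals $E\min(1,e^{\Lambda_n(t_n)})$, which tends to $E\min(1,e^{\Lambda(t)})$. This limit is positive, because with positive probability $N$ has no point with $|a||t|\ge1/2$. This proves (d). $\square$

**Remark.** Sections 4 and 5 use only two properties of the link. It must be $C^2$ in $\eta$ with jointly continuous derivatives, and its Jacobian $D$ at $\eta_0$ must satisfy $\int D^\top D\,dP_X\succ0$. Theorem 3 thus also holds for such nonlinear links and the compact-set estimator of [3], when $\eta_0$ is an interior point.

## 6. Proofs of Corollary 4 and Theorem 5

**Proof of Corollary 4.**

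(i) Here $v=0$, so we may take $A_n=n^{-1/2}\mathrm{Id}$. Then $\pi=0$ and $\Sigma=\mathcal I$. By Lemma 10(c) and (e), $n^{-1}\ddot L_n\to-\mathcal I$ in probability, uniformly on $|h|\le M/\sqrt n$. All maximizers lie in this ball with high probability when $M$ is large. Strict concavity on the ball gives uniqueness.

(ii) All $\alpha_i\ge2$, so $\pi=0$ by (15). Every subsequential limit is therefore $\Lambda(t)=t^\top Z-\frac12t^\top\Sigma t$, with $\Sigma$ nonsingular by Step 5. The constrained maximizer is consistent by Lemma 9, and tight on the scale $A_n$ by (12). The rescaled null spaces converge along a further subsequence. Now (17) gives the $\chi_k^2$ limit.

(iii) As $k\to0$,
$$\int_0^1\psi(ku^{-1/\alpha})e^{-u}du\sim\begin{cases}C_\alpha|k|^\alpha,&1<\alpha<2,\\ 2k^2\log(1/|k|),&\alpha=2.\end{cases}\tag{18}$$
So $A_n=\delta_n\Pi+n^{-1/2}\Pi^\perp$ is a normalization. Write
$$A_n^\top s=c\,\delta_nv+n^{-1/2}\Pi^\perp(s-cv)+\delta_n\Pi(s-cv).$$
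We have $\sqrt n\,\delta_n\to0$, and $E|v||s-cv|\le C$ by (8). So the last term and all cross terms contribute nothing to $\Sigma$. The middle term contributes $\mathcal I_\perp$.

If $\alpha<2$, the first term contributes $O(\varepsilon^{2-\alpha})$, and $\pi_{n,i}=|g_i|^\alpha/n$ gives the stated Poisson process. If $\alpha=2$, then $\pi=0$, and the first term contributes
$$\lim_n\delta_n^2\sum_ig_ig_i^\top\int_{u_i}^1u^{-1}e^{-u}du=\int gg^\top dP_X .$$
In both cases $\Lambda$ is the sum of independent processes in $\Pi t$ and $\Pi^\perp t$. $\square$

**Proof of Theorem 5.** Let $\eta_n=\eta_0+O(n^{-1/2})$ be deterministic. Generate data under $\eta_n$ from the same $U_i$, keep the same set $\mathbb X_e$, and mark the resulting quantities with primes.

The proof of Theorem 1 applies to these data, with $L_n'(\eta_n)/n\to\ell^*$. Lemma 10 holds uniformly for true parameters near $\eta_0$. So the proof of Theorem 3 applies with centre $\eta_n$. We show that the normalization and the limit are unchanged.

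On $\{U_i\le1\}$,
$$a_i'-a_i=A_n^\top(g_i'-g_i)\,U_i^{-1/\alpha_i'}+a_i\big(U_i^{1/\alpha_i-1/\alpha_i'}-1\big).$$
The first term is $O(n^{-1})U_i^{-1/\alpha_i'}$, and its $p$th moments sum to $O(n^{1-p})$. On $\{U_i\ge n^{-M}\}$, the second term is $|a_i|\,O(n^{-1/2}\log n)$. On $\{U_i<n^{-M}\}$, its first moments sum to $O(n^{1-M(1-1/p)})$. Take $M$ large, and use $\psi(t)\le\min(|t|,|t|^p)$ and (13). This gives
$$\sum_iE\psi(|a_i'-a_i|)\to0.\tag{19}$$

Since $\sqrt\psi$ is subadditive, (19) and Minkowski's inequality show that $A_n$ is also a normalization at $\eta_n$. Also, (19) gives $\max_i|a_i'-a_i|\to0$ in probability.

By dominated convergence,
$$\max_iE\big|(s_i'-c_i'v_i')-(s_i-c_iv_i)\big|^2\to0 .$$
Together with (19), and truncation of the independent centred summands, this gives $A_n^\top(S_n'-S_n)\to0$ in probability. Along any subsequence on which (C) holds for both arrays, the limits in (16) therefore agree. Hence so do $\nu$, $\Sigma$ and the law of $\hat t$.

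For unit vectors $t$ we have $C^{-1}\le\rho_n(A_nt)\le Cn|A_nt|^p$. So
$$\tau_n:=|A_n^\top\nabla f(\eta_0)|\ge C^{-1}n^{-1/p}.$$
The error in linearizing $f$ with the gradient $\nabla f(\eta_0)$ is $O_P(1/n)=o_P(\tau_n)$. Pass to a subsequence along which $A_n^\top\nabla f(\eta_0)/\tau_n$ tends to a unit vector $\mathbf e$. Under both $\eta_0$ and $\eta_n$, the estimation error of $f$ divided by $\tau_n$ converges in law to $\mathbf e^\top\hat t$. This law is continuous by Theorem 3(c).

By Pólya's theorem, the Kolmogorov distance between the two error laws tends to zero. Since $\eta_n$ was arbitrary, this holds uniformly over $|\eta-\eta_0|\le M/\sqrt n$. Substituting $\hat\eta_n=\eta_0+O_P(n^{-1/2})$ proves the first claim. Convergence of the true and bootstrap laws to a common continuous limit gives exact asymptotic coverage [14, Lemma 23.3]. This holds along a further subsequence of any subsequence, hence along the whole sequence. $\square$

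The proof also shows that the error in estimating $f(\eta_0)$ has exact order $\tau_n$.

**Example: a trend in the shape.** Let the covariate be time, $x_i=i/n$. Let location and scale be constant, and let the shape be linear in time. Suppose that $\xi_0(x)=\xi_*+\xi_1x$, with $-1<\xi_*<-1/2$ and $\xi_1>0$. Put $\delta_n=(\log n/n)^{|\xi_*|}$.

The linear map $h\mapsto\xi_0(x)^2\,\nabla_\eta\omega(x,\eta_0)^\top h$ sends $\mathbb R^4$ onto the polynomials in $x$ of degree at most two. Using a fixed right inverse, choose three columns of $A_n$ with images $\delta_n(x\log n)^k$, $k=0,1,2$. Let the fourth column be $n^{-1/2}$ times a vector spanning the kernel.

Times bounded away from $0$ contribute $o(1)$ to the sum in $\rho_n(A_nt)$. By (18) and the substitution $z=x\log n$, we get, for positive constants $C_1$ and $C_2$,
$$\rho_n(A_nt)\to C_1t_3^2+C_2\int_0^\infty|t_0+t_1z+t_2z^2|^{1/|\xi_*|}\,e^{-\xi_1z/|\xi_*|}\,dz .$$
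So $A_n$ is a normalization. For $k=0,1,2$, the $k$th time derivative of the endpoint at $x=0$ is estimated at the exact rate $(\log n/n)^{|\xi_*|}(\log n)^k$.

## 7. Block maxima

**Proof of Theorem 6.** Put $\tilde Y_i=Q_{n,i}(U_i)$, $Y_i=y(x_i,U_i)$ and
$$\epsilon_i=U_i^{\xi_0(x_i)}\,(\tilde Y_i-Y_i)/\sigma_0(x_i).$$
With probability tending to one, $\max U_i\le2\log n$. The envelope in (1) is square integrable, so $\max|\epsilon_i|=o_P(1)$. Hence, with probability tending to one, $\tilde Y_i=y(x_i,\tilde U_i)$ for all $i$, where
$$\log(\tilde U_i/U_i)=-\frac{\log\{1+\xi_0(x_i)\epsilon_i\}}{\xi_0(x_i)}=-\epsilon_i\{1+o_P(1)\}$$
uniformly in $i$. So the $\tilde U_i$ satisfy the hypotheses of Proposition 11. For the observed data, the empirical measure converges to $P_0$ and $L_n(\eta_0)/n\to\ell^*$, both in probability.

For fixed $\varepsilon>0$, all but $o_P(n)$ indices have $|\tilde Y_i-Y_i|\le\varepsilon$. Apply Lemma 8 to the $Y_i$. With probability tending to one, for every $\eta$ at most $C\varepsilon n$ indices have $|\tilde Y_i-m_\eta(x_i)|\le\varepsilon$. Choose $\varepsilon$ with $C\varepsilon b\le\kappa^2/8$. Lemma 9, applied along almost surely convergent subsequences, gives consistency.

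The mean value theorem in $\log u$, Lemma 10(c), (1) and the weak law give
$$n^{-1/2}\sum_i\{s(x_i,\tilde U_i)-s(x_i,U_i)\}\to\mathfrak b$$
in probability. By Lindeberg's theorem, the score of the observed data satisfies $S_n/\sqrt n\Rightarrow\mathcal N(\mathfrak b,\mathcal I)$.

Now (9) gives $\hat\eta_n-\eta_0=O_P(n^{-1/2})$. In (10) we have $V=0$ and $n^{-1}\sum J_i\to\mathcal I$. Therefore
$$\sqrt n(\hat\eta_n-\eta_0)=\mathcal I^{-1}S_n/\sqrt n+o_P(1).\qquad\square$$

**Verification of (1).** Let block $i$ consist of $r=r_n\to\infty$ observations, each equal to $x_i^{1\top}\beta$ plus an error. Let the errors be i.i.d. with law $F$, and let all three predictors contain an intercept. Put $V_F=(-1/\log F)^\leftarrow$. The block maxima are then distributed as $x_i^{1\top}\beta+V_F(r/U_i)$.

Assume, as in [6], that $V_F$ is second-order regularly varying with indices $\xi>-1/2$ and $\varrho\le0$. Drees' inequality ([7]; [5, Theorem 2.3.6]) provides versions $a_F$ and $A_F$ of the auxiliary functions with the following property. For every $\varepsilon>0$, whenever $r$ and $rz$ are large enough,
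$$\left|\frac{\{V_F(rz)-V_F(r)\}/a_F(r)-(z^\xi-1)/\xi}{A_F(r)}-\Psi(z)\right|\le\varepsilon z^{\xi+\varrho}\max(z^\varepsilon,z^{-\varepsilon}).$$
Here $\Psi$ is continuous and $|\Psi(z)|\le C(1+z^{\xi+\varrho})(1+\log^2z)$.

Suppose that $\sqrt n\,A_F(r_n)\to\lambda_*\in\mathbb R$. Since $|A_F|$ is regularly varying, this forces $r_n/\log n\to\infty$. Take $z=1/u$. Then (1) holds with true parameter $(\mu_0,\sigma_0,\xi_0)=(0,1,\xi)$ and
$$Q_{n,i}(u)=\frac{V_F(r/u)-V_F(r)}{a_F(r)},\qquad B(x,u)=\lambda_*\,u^\xi\,\Psi(1/u).$$
The estimator is equivariant under this standardization. So Theorem 6 gives the limit law of the global maximum likelihood estimator computed from the raw block maxima.
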